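\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Two trees for the Euclidean plane, without Steiner points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bikeev, Kupavskii and Turevskii, and independently Le, Milenkovi\'c, Solomon and Zhang, proved that every finite set in the plane has two spanning trees such that any two of its points are joined, in one of the trees, by a path at most a constant times longer than their Euclidean distance. Both proofs first build trees with additional (Steiner) vertices and then remove these vertices in a separate step. We give a short self-contained proof that builds the trees on the given points from the start. It consists of one extremal choice and one induction. The argument gives stretch $8\sqrt{10}<26$, and an optional calculation lowers this to $4\sqrt{26}$ for the same trees.
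\end{abstract}

\section{Introduction}
Let $P$ be a finite set in the Euclidean plane. How many trees does it take to record all distances in $P$ up to a constant factor? To make the question precise, give each edge $xy$ of a tree $T$ with vertex set $P$ the length $\|x-y\|_2$, and write $\rho_T(p,q)$ for the length of the path from $p$ to $q$ in $T$. A family of such trees is a {\it tree cover of $P$ with stretch $t$} if every pair $p,q\in P$ satisfies $\rho_T(p,q)\le t\|p-q\|_2$ for some tree $T$ of the family. The {\it size} of the cover is the number of its trees.

By the Dumbbell theorem \cite{ADMSS}, stretch $1+\epsilon$ is attainable with a number of trees that depends only on $\epsilon$, and the dependence was made nearly optimal in \cite{CCLMST}. At the other extreme, a single tree on the vertices of a regular $n$-gon has stretch $\Omega(n)$; see, e.g., \cite[Section~4]{BKT}. Chan's shifted quadtrees \cite{Chan} give constant stretch with three trees. The recent general bound in terms of the Assouad--Nagata dimension \cite{LPTT} also gives three trees for the plane.

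The case of two trees was settled in 2025 by Bikeev, Kupavskii and Turevskii \cite{BKT} and, independently, by Le, Milenkovi\'c, Solomon and Zhang \cite{LMSZ}. At the same time, Chen, Tan and Xu \cite{CTX} sketched a similar construction for the square grid. The stretch stated in \cite{BKT} is $40$, with a remark, given without details, that it can be lowered to $20$. The stretch in \cite{LMSZ} is $4\sqrt{26}\approx 20.4$. In this note we give a simpler proof of the theorem.

\begin{theorem}\label{thm1}
Every finite set $P\subset\mathbb R^2$ has a tree cover of size two with stretch $8\sqrt{10}$.
\end{theorem}

Both earlier proofs have two stages. They first construct and analyze trees that use {\it Steiner points}, that is, vertices outside $P$. They then convert these into trees on $P$, by a theorem of Gupta \cite{Gupta} in \cite{BKT} and by a dedicated procedure in \cite{LMSZ}. Our proof has one stage and relies on no outside result.

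The underlying geometry is not new. We take from \cite{LMSZ} the pair of quadtrees at an angle of $\pi/4$, as well as the idea of bounding tree distances by distances to the center of a square. The triangulations of \cite{BKT} describe the same picture. Our contribution is the direct induction of Lemma~\ref{lem:main}, together with a short way of finding the right square for a given pair of points. Section~\ref{sec:compare} contains a more detailed comparison.

In Section~\ref{sec:thm1} we derive Theorem~\ref{thm1} from a statement about a single tree, which we prove in Section~\ref{sec:thm2}. Section~\ref{sec:const}, which is not needed for Theorem~\ref{thm1}, shows that our trees also attain the constant $4\sqrt{26}$.

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}
All squares below are open. The two {\it midlines} of a square cut it into four {\it quarters}. The {\it dyadic subsquares} of a square $U$ are $U$ itself, its quarters, their quarters, and so on. When working in $U$, we take the norm $\|\cdot\|_\infty$ with respect to axes parallel to the sides of $U$. Each of our two trees is supplied by the following theorem.

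\begin{theorem}\label{thm2}
Let $U$ be a square, and let $P\subset U$ be a finite nonempty set that avoids the boundaries of all dyadic subsquares of $U$. Then there is a tree $T$ with vertex set $P$ such that, for every dyadic subsquare $Q$ of $U$ with center $o$ and all $p,q\in P\cap Q$,
$$\rho_T(p,q)\le 8\sqrt2\,\big(\|p-o\|_\infty+\|q-o\|_\infty\big).$$
\end{theorem}

Let us deduce Theorem~\ref{thm1}. Let $G_0$ be the unit grid, that is, the union of the lines $x_1=j$ and $x_2=j$ over all $j\in\mathbb Z$. The map $f(x_1,x_2)=\frac12(x_1+x_2,\,x_1-x_2)$ is a similarity with ratio $1/\sqrt2$, so each $G_k:=f^k(G_0)$, $k\ge0$, is a square grid. The grid $G_1$ consists of the lines $x_1\pm x_2=j$, and $G_2=\frac12G_0$. Thus the following holds for $k=0$ and hence, by applying $f^k$, for every $k$.
\begin{equation}\label{eq:grids}
\text{Inside any square of $G_k$, the grid $G_{k+1}$ draws the diagonals and $G_{k+2}$ draws the midlines.}
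\end{equation}

The square $U_0=(0,1)^2$ of $G_0$ and the square $U_1=f(U_0)$ of $G_1$ overlap. Scale and translate $P$ so that it lies in $U_0\cap U_1$ and avoids all the grids, which is possible since their union has measure zero. Let $T_0$ and $T_1$ be the trees that Theorem~\ref{thm2} gives for $U_0$ and $U_1$.

Given distinct $p,q\in P$, take the {\it largest} $k$ such that $p$ and $q$ lie in a common square $Q$ of $G_k$. It exists because $k=0$ qualifies and the squares shrink to zero size. By \eqref{eq:grids}, $Q$ is a dyadic subsquare of $U_i$, where $i=k\bmod 2$. Both $G_{k+1}$ and $G_{k+2}$ separate $p$ from $q$. So, by \eqref{eq:grids} again, $p$ and $q$ lie on opposite sides of a diagonal of $Q$ and on opposite sides of a midline of $Q$ (Fig.~\ref{fig}, left).

Choose orthonormal coordinates with origin at the center of $Q$ in which this midline is $x_2=0$ and this diagonal is $x_1=x_2$, and put $v=p-q$. Every point $x$ satisfies $\|x\|_\infty\le|x_2|+|x_1-x_2|$, and each of the forms $x_2$ and $x_1-x_2$ has opposite signs at $p$ and $q$. Therefore
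$$\|p\|_\infty+\|q\|_\infty\le |v_2|+|v_1-v_2|=\max\{|v_1|,\,|v_1-2v_2|\}\le\sqrt5\,\|v\|_2 .$$
Theorem~\ref{thm2} now gives $\rho_{T_i}(p,q)\le 8\sqrt{10}\,\|p-q\|_2$. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-2,-2) rectangle (2,2);
\draw (-2,0)--(2,0) (0,-2)--(0,2);
\draw[dashed] (-2,-2)--(2,2) (-2,2)--(2,-2);
\draw[very thick] (1.5,-0.4)--(0.6,1.3);
\fill (1.5,-0.4) circle (2pt) node[below] {$p$};
\fill (0.6,1.3) circle (2pt) node[above] {$q$};
\begin{scope}[xshift=6.5cm]
\filldraw[fill=gray!20] (0,0) rectangle (0.5,0.5);
\filldraw[fill=gray!20] (-1,0) rectangle (0,1);
\filldraw[fill=gray!20] (0,-2) rectangle (2,0);
\draw[thick] (-2,-2) rectangle (2,2);
\draw (-2,0)--(2,0) (0,-2)--(0,2);
\draw[very thick] (-0.72,0.6)--(0.36,0.33)--(1.4,-1.1);
\fill (0.36,0.33) circle (2pt);
\fill (-0.72,0.6) circle (2pt);
\fill (1.4,-1.1) circle (2pt);
\node at (0.82,0.68) {$S_1$};
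\node at (-1.3,1.15) {$S_2$};
\node at (0.45,-1.6) {$S_3$};
\node at (-1,-1) {\small empty};
\end{scope}
\end{tikzpicture}
\caption{Left: the smallest grid square containing $p$ and $q$. Right: the minimal central cells of a cell and the star on their hubs, defined in Section~\ref{sec:constr}.}
\label{fig}
\end{figure}

\subsection{Comparison with the proofs via Steiner points}\label{sec:compare}
In \cite{BKT}, two interlocking trees are drawn on a lattice and analyzed by two geometric lemmas. One tree is then extended to the leaves of the other, the set $P$ is rounded to these leaves, and Gupta's theorem is applied to each tree. In \cite{LMSZ}, the Steiner points are the centers of the squares of two quadtrees, which are cut off at the scale of the smallest distance in $P$. The analysis treats points very close to a center separately, and passes to the second tree when a pair lies in neighboring triangles of a square of the first. The removal of the Steiner points comes afterwards, and requires either Gupta's theorem or an analysis of its own.

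Above, the choice of the largest $k$ selects the tree and the square at once, with no cases. Theorem~\ref{thm2} replaces both the analysis of the Steiner trees and the removal step. Its construction can be viewed as eliminating the centers from the bottom up, as \cite{LMSZ} also does, but no Steiner tree has to be defined or estimated. Two devices that we use in it are standard: representing a square of a quadtree by one of its points, and moving the center of a star to a nearby leaf at the cost of a factor $2$.

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}
We first define the tree, then bound the distances between certain marked vertices, and finally pass to arbitrary vertices.

\subsection{The construction}\label{sec:constr}
A {\it cell} is a dyadic subsquare of $U$ that contains a point of $P$. Let $Q$ be a cell with center $o$. We call a cell $R\subset Q$ {\it central in $Q$} if $o$ is a corner of $R$. Every quarter of $Q$ that meets $P$ is central. The central cells within such a quarter are nested, and there is a minimal one among them, since $P$ is finite and $o\notin P$.

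We assign to each cell $Q$ a {\it hub} $h(Q)\in P\cap Q$, adding edges as we go. If $Q$ contains just one point of $P$, then this point is its hub. There are only finitely many other cells, and we process them from smaller to larger by the following rule (Fig.~\ref{fig}, right).
\begin{quote}
Let $S_1,\dots,S_m$ be the minimal central cells of $Q$, one for each quarter that meets $P$, numbered so that $S_1$ has the least diameter. Put $h(Q)=h(S_1)$, and join this point by an edge to each of $h(S_2),\dots,h(S_m)$.
\end{quote}
This star has exactly one vertex in each quarter that meets $P$. By induction, the edges added for $Q$ and for the cells inside it form a tree on $P\cap Q$. For $Q=U$ we obtain a tree $T$ on $P$, and we write $\rho=\rho_T$. Since $o$ is a corner of both $S_j$ and $S_1$, for each $j=1,\dots,m$ we have
\begin{equation}\label{eq:edge}
\rho\big(h(S_j),h(Q)\big)=\|h(S_j)-h(S_1)\|_2\le\diam S_j+\diam S_1\le 2\diam S_j .
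\end{equation}

\subsection{Analysis of the distances between hubs}
The point of the next lemma is that the term subtracted in (b) pays exactly for the edge in \eqref{eq:edge}, so nothing accumulates from one scale to the next.

\begin{lemma}\label{lem:main}
Every cell $Q$ has the following two properties.
\begin{enumerate}
\item[(a)] $\rho\big(h(R),h(Q)\big)\le 2\diam R$ for every cell $R$ that is central in $Q$.
\item[(b)] $\rho\big(h(S),h(Q)\big)\le 2\diam Q-2\diam S$ for every cell $S\subseteq Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ contains just one point of $P$, then the left-hand sides vanish. For the other cells we use induction in the order of the construction.

(a) The cell $R$ contains one of the minimal central cells $S_j$ of $Q$. Property (b) of $R$ and \eqref{eq:edge} give
$$\rho\big(h(R),h(Q)\big)\le(2\diam R-2\diam S_j)+2\diam S_j=2\diam R.$$

(b) We may assume that $S\ne Q$. The quarter $R$ of $Q$ that contains $S$ is central in $Q$. Property (b) of $R$ and property (a) of $Q$ give
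\[\rho\big(h(S),h(Q)\big)\le(2\diam R-2\diam S)+2\diam R=2\diam Q-2\diam S.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $Q$ be a cell with center $o$, let $p\in P\cap Q$, and let $R$ be the smallest central cell of $Q$ that contains $p$. The point $p$ is not in the quarter of $R$ adjacent to $o$. So the side of $R$ is at most $2\|p-o\|_\infty$, and $\diam R\le2\sqrt2\,\|p-o\|_\infty$. Moreover, $p=h(S)$ for any sufficiently small cell $S\subseteq R$ containing $p$. Applying Lemma~\ref{lem:main}(b) to $R$ and Lemma~\ref{lem:main}(a) to $Q$, we get
\begin{equation}\label{eq:hub}
\rho\big(p,h(Q)\big)\le\rho\big(p,h(R)\big)+\rho\big(h(R),h(Q)\big)\le4\diam R\le 8\sqrt2\,\|p-o\|_\infty .
\end{equation}
Adding the same inequality for $q$ proves Theorem~\ref{thm2}, and with it Theorem~\ref{thm1}. \qed

\section{A better constant for the same trees}\label{sec:const}
Here we check that $T_0,T_1$ in fact have stretch at most $4\sqrt{26}$, the constant of \cite{LMSZ}. For a vector $x$ whose coordinates have absolute values $a\ge b$, put
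$$N(x)=\min\{2a,\;3a-2b\}.$$
The map $x\mapsto(a,b)$ does not increase Euclidean distances, so $N$ is $\sqrt{13}$-Lipschitz.

\begin{lemma}\label{lem:sharp}
In the setting of Section~\ref{sec:thm2}, with axes parallel to the sides of $U$, we have $\rho(p,h(Q))\le4\sqrt2\,N(p-o)$ for every cell $Q$ with center $o$ and every $p\in P\cap Q$.
\end{lemma}

\begin{proof}
We use induction as in Lemma~\ref{lem:main}; cells with one point are again trivial. Let $R$ be the smallest central cell of $Q$ that contains $p$. After translating, scaling and reflecting, we may assume that $o=(0,0)$, $R=(0,2)^2$ and $p=(a,b)$, where $a\ge b>0$ and $a>1$. Then
$$N(a-1,b-1)\le3(a-1)-2(b-1).$$
Indeed, for $b\ge1$ the right-hand side is the second term in the definition of $N$. For $b<1$ it is at least the first term, which is $2\max\{a-1,1-b\}$. Since $R$ has center $(1,1)$ and diameter $2\sqrt2$, the induction hypothesis for $R$ and Lemma~\ref{lem:main}(a) give
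$$\rho\big(p,h(Q)\big)\le4\sqrt2\,N(a-1,b-1)+4\sqrt2\le4\sqrt2\,(3a-2b).$$
The other required bound, $\rho(p,h(Q))\le4\sqrt2\cdot2a$, is \eqref{eq:hub}.
\end{proof}

Now take $p,q,Q,i$ and the coordinates as in Section~\ref{sec:thm1}. The segment $pq$ contains a point $u=(s,0)$ of the midline and a point $w=(t,t)$ of the diagonal. By the Cauchy--Schwarz inequality,
$$N(u)+N(w)=2|s|+|t|\le2|s-t|+3|t|\le\sqrt{13}\,\|u-w\|_2 .$$
Using the Lipschitz bound on the two parts of $pq$ outside $uw$, we obtain $N(p)+N(q)\le\sqrt{13}\,\|p-q\|_2$. By Lemma~\ref{lem:sharp},
$$\rho_{T_i}(p,q)\le4\sqrt2\,\big(N(p)+N(q)\big)\le4\sqrt{26}\,\|p-q\|_2 .$$

\end{document}
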